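\documentclass[a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\usepackage[bookmarksnumbered=true]{hyperref}

\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{remark}[definition]{Remark}
\numberwithin{equation}{section}

\newcommand{\up}{\uparrow}
\newcommand{\dn}{\downarrow}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title{A short proof of the energy asymptotics\\ of the dilute Fermi gas}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the two-term asymptotics for the ground state energy of a dilute, repulsive, spin $1/2$ Fermi gas in three dimensions. The error has the optimal order $\rho^{7/3}$ in the density, so the result contains the theorem of Falconi, Giacomelli, Hainzl and Porta \cite{FGHP}. The upper bound comes from a Jastrow--Slater function that is normalized separately for each configuration of the spin-down particles. The lower bound comes from completing two squares. It depends on the potential only through the scattering length, and it therefore extends to hard spheres.
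\end{abstract}

\tableofcontents

\section{Introduction}

This paper is concerned with a three-dimensional gas of spin $1/2$ fermions, interacting through a repulsive potential $V$ of finite range. Write $\rho_\up$, $\rho_\dn$ for the densities of the two species, $\rho$ for their sum, and $a$ for the scattering length of $V$. With $\hbar=2m=1$, the ground state energy per unit volume satisfies, as $\rho\to0$:
\begin{equation}\label{eq:intro}
e(\rho_\up,\rho_\dn)=\frac35(6\pi^2)^{\frac23}\big(\rho_\up^{\frac53}+\rho_\dn^{\frac53}\big)+8\pi a\rho_\up\rho_\dn+o(\rho^2)\;.
\end{equation}
The leading term is the energy of two filled Fermi balls. That uncorrelated state yields $\int V$ in place of $8\pi a$. A proof of (\ref{eq:intro}) must therefore account for the short-range correlations between opposite spins, uniformly in the volume.

Formula (\ref{eq:intro}) is due to Lieb, Seiringer and Solovej \cite{LSS}, who allowed hard cores and placed the remainder between $-C\rho^{2+1/39}$ and $C\rho^{2+2/27}$. For smooth potentials, Falconi, Giacomelli, Hainzl and Porta \cite{FGHP} narrowed this to $-C\rho^{2+1/9}$ and $C\rho^{2+2/9}$, by conjugating the Hamiltonian with an almost-bosonic Bogoliubov transformation. Refining that method, Giacomelli reached the order $\rho^{7/3}$, first from above \cite{Gia1} and then, with a second transformation, from below \cite{Gia2}. Lauritsen \cite{Lau} obtained an almost optimal upper bound, hard cores included, by a cluster expansion. Finally, the coefficient of $\rho^{7/3}$ predicted by Huang and Yang \cite{HY} was established by Giacomelli, Hainzl, Nam and Seiringer \cite{GHNS1,GHNS2}.

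Our purpose is to show that (\ref{eq:intro}), with error $O(\rho^{7/3})$, can be proved in a few pages. We use no result from the works above. The proof involves no Bogoliubov transformation, no a priori estimate on the ground state, no Dyson lemma, no localization in boxes and no expansion. It has a single momentum scale, $\kappa=10\rho^{1/3}$.

For the upper bound we start from an observation of \cite{LSS}: when the spin-down particles are frozen, a Jastrow--Slater function is a Slater determinant of non-orthogonal orbitals, governed by their Gram matrix. We make two changes. We normalize this determinant for each frozen configuration, as in the Born--Oppenheimer ansatz, so that the spin-down particles are distributed exactly as in the free gas. We also use an additive correlation factor, built from a scattering solution whose low momenta have been removed. (A momentum cutoff on the scattering solution also appears in \cite{GHNS1}.) The Gram matrix is then at least the identity for \emph{every} configuration, and its inverse can be discarded in all estimates.

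For the lower bound we complete one square in the interaction and one in the kinetic energy. This strategy is not ours. It was used for bosons in \cite{BFS,FS}, for mean-field fermions in \cite{CHN}, and for the dilute Fermi gas in \cite{GHNS2}, which is the closest precedent. Three choices make it short here. The first square is completed before the fields are split into particles and holes, so the cubic term $\mathbb{Q}_3$ of \cite{FGHP,Gia2,GHNS2} never appears. In the second square, the inverse kinetic energy is dominated by a convolution with a positive kernel, after which norm bounds suffice. The remaining low momenta are handled by a dyadic decomposition in the distance from the Fermi surface.

Section \ref{sec:res} contains the main theorem. Section \ref{sec:fock} recalls the free Fermi gas and sets up second quantization. Section \ref{sec:cor} introduces the two functions that describe the correlations. The lower and upper bounds are proved in Sections \ref{sec:lower} and \ref{sec:upper}, which are independent of each other. Appendix \ref{app:scat} contains the estimates on the scattering equation.

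\section{Main result}\label{sec:res}

Let $V:\mathbb{R}^3\to[0,\infty)$ be bounded, measurable, even, and supported in $\{|x|\le R_0\}$, with $R_0>0$. Let $\Lambda_L$ be the torus of side $L\ge4R_0$. Functions supported in $\{|x|\le R_0\}$ are identified with their periodizations. The Hamiltonian
\begin{equation}
H_N=-\sum_{i=1}^N\Delta_{x_i}+\sum_{1\le i<j\le N}V(x_i-x_j)\;,\qquad N=N_\up+N_\dn\ge1\;,
\end{equation}
acts on $\mathfrak{h}(N_\up,N_\dn)=L^2(\Lambda_L)^{\wedge N_\up}\otimes L^2(\Lambda_L)^{\wedge N_\dn}$. We call its lowest eigenvalue $E_L(N_\up,N_\dn)$, and we set $\rho_\sigma=N_\sigma/L^3$ and $\rho=\rho_\up+\rho_\dn$.

The scattering length $a$ is defined by the zero energy scattering solution $\varphi_\infty:\mathbb{R}^3\to[0,1]$, whose construction is recalled in Appendix \ref{app:scat}:
\begin{equation}\label{eq:scat}
g:=V(1-\varphi_\infty)\ge0\;,\qquad \varphi_\infty(x)=\int_{\mathbb{R}^3}dy\,\frac{g(y)}{8\pi|x-y|}\;,\qquad 8\pi a:=\int g\le\|V\|_1\;.
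\end{equation}
Throughout, $C$ stands for a universal constant, and $C_V$ for a constant that depends only on $R_0$ and on an upper bound for $\|V\|_1$.

\begin{theorem}\label{thm:main}
For all $L\ge4R_0$ and all $N_\up,N_\dn$:
\begin{equation}\label{eq:main}
\frac{E_L(N_\up,N_\dn)}{L^3}=\frac35(6\pi^2)^{\frac23}\big(\rho_\up^{\frac53}+\rho_\dn^{\frac53}\big)+8\pi a\rho_\up\rho_\dn+r_L\;,
\end{equation}
where
\begin{equation}\label{eq:rL}
-C\big(a^2\rho^{\frac73}+L^{-1}\rho^{\frac43}\big)\le r_L\le C_V\big(\rho^{\frac73}+L^{-1}\rho^{\frac43}\big)\;.
\end{equation}
\end{theorem}

\begin{remark}
\begin{itemize}
\item[(i)] For $\rho\le1$ and $L\ge L_0:=\max\{4R_0,\rho^{-1}\}$ we get $|r_L|\le C_V\rho^{7/3}$. In particular
\[
-C_V\rho^{2+\frac19}\le r_L\le C_V\rho^{2+\frac29}\;,
\]
which is \cite[Theorem 2.1]{FGHP}. For $\rho>1$ these two bounds follow from (\ref{eq:E0}) and (\ref{eq:trivial}) below, which give $|r_L|\le C_V\rho^2$. We need neither smoothness nor spherical symmetry of $V$, and the Fermi balls need not consist of complete shells.

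\item[(ii)] For radial integrable potentials, an error $O(\rho^{7/3})$ in the thermodynamic limit is known \cite{Gia1,Gia2}. By \cite{GHNS1,GHNS2}, the exponent cannot be improved.

\item[(iii)] An unbounded potential, possibly taking the value $+\infty$, can be approximated by $\min\{V,n\}$. At fixed $L$, both $E_L$ and $a$ are minima of functionals that increase with $n$; see (\ref{eq:var}). They converge as $n\to\infty$, by Rellich's theorem and Fatou's lemma. Hence the theorem holds for all integrable $V$ of finite range, and its lower bound holds for hard spheres too. We do not know of an earlier hard-sphere lower bound with error $\rho^{7/3}$; compare \cite[Remark 2.3]{Gia2}. Our upper bound does not cover hard spheres.
\end{itemize}
\end{remark}

\section{Second quantization}\label{sec:fock}

Unless stated otherwise, integrals, convolutions and $L^p$ norms refer to $\Lambda_L$, and momenta run over $\frac{2\pi}{L}\mathbb{Z}^3$. We write $\hat f(k)=\int dx\,e^{-ik\cdot x}f(x)$ for scalar functions. We fix
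\begin{equation}
\kappa:=10\rho^{\frac13}\;.
\end{equation}
Since $N\ge1$, we have $L^{-1}\le\rho^{1/3}$, that is, $\kappa L\ge10$. Consequently:
\begin{equation}\label{eq:size}
aL^{-1}\rho^{\frac53}\le a^2\rho^{\frac73}+L^{-2}\rho\le a^2\rho^{\frac73}+L^{-1}\rho^{\frac43}\;.
\end{equation}

\subsection{The free Fermi gas}

Let the Fermi ball $\cB_\sigma$ be a set of $N_\sigma$ momenta of smallest possible length, with ties broken arbitrarily. Put
\[
\mu_\sigma=\max_{k\in\cB_\sigma}|k|^2\;,\qquad E^0=\sum_\sigma\sum_{k\in\cB_\sigma}|k|^2\;,\qquad \varepsilon_\sigma(k)=\min\big\{\big||k|^2-\mu_\sigma\big|,\kappa^2\big\}\;,
\]
with $\mu_\sigma=0$ if $N_\sigma=0$.

\begin{lemma}[Lattice sums]\label{lem:lattice}
We have $\mu_\sigma\le\kappa^2$, and:
\begin{gather}
\Big|\frac{E^0}{L^3}-\frac35(6\pi^2)^{\frac23}\big(\rho_\up^{\frac53}+\rho_\dn^{\frac53}\big)\Big|\le CL^{-1}\rho^{\frac43}\;,\label{eq:E0}\\
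\#\{k:\ |k|\le4\kappa,\ \varepsilon_\sigma(k)\le s\}\le CL^3\kappa s\qquad\text{for all }s\ge\kappa/L\;.\label{eq:shell}
\end{gather}
\end{lemma}

\begin{proof}
Center a cube of side $2\pi/L$ at each momentum. The cubes of $\cB_\sigma$ have total volume $(2\pi)^3\rho_\sigma$, and their union lies between the balls of radii $\sqrt{\mu_\sigma}\pm\sqrt3\pi/L$. Thus $|\sqrt{\mu_\sigma}-(6\pi^2\rho_\sigma)^{1/3}|\le\sqrt3\pi/L$. As $(6\pi^2)^{1/3}+\sqrt3\pi<10$, this gives $\mu_\sigma\le\kappa^2$.

On a cube with center $|k|\le4\kappa$, the function $|p|^2$ varies by at most $C\kappa/L$. Hence $L^{-3}\sum_{k\in\cB_\sigma}|k|^2$ differs by at most $C\kappa^4/L$ from the integral of $(2\pi)^{-3}|p|^2$ over $|p|\le(6\pi^2\rho_\sigma)^{1/3}$. This is (\ref{eq:E0}).

Finally, $||k|^2-\mu_\sigma|\le16\varepsilon_\sigma(k)$ for $|k|\le4\kappa$. So the cubes counted in (\ref{eq:shell}) lie in the set $\{|p|\le5\kappa,\ ||p|^2-\mu_\sigma|\le Cs\}$, whose volume is at most $C\kappa s$.
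\end{proof}

Let $\omega_\sigma(z)=L^{-3}\sum_{k\in\cB_\sigma}e^{ik\cdot z}$. The Slater determinant of the plane waves in $\cB_\sigma$ has constant density $\rho_\sigma$. Its pair density at separation $z$ is
\begin{equation}\label{eq:pair}
\rho_\sigma^2-|\omega_\sigma(z)|^2=\frac1{L^6}\sum_{k,k'\in\cB_\sigma}\big(1-\cos((k-k')\cdot z)\big)\le\rho^2\min\{1,2\kappa^2|z|^2\}\;.
\end{equation}
Using $V\ge0$, and the product of the two determinants as a trial state, we obtain:
\begin{equation}\label{eq:trivial}
0\le E_L(N_\up,N_\dn)-E^0\le C\|V\|_1\rho^2L^3\;.
\end{equation}

\subsection{Fock space representation}

This subsection is used only for the lower bound. We regard $\mathfrak{h}(N_\up,N_\dn)$ as a subspace of $\mathcal{F}\otimes\mathcal{F}$, where $\mathcal{F}$ is the fermionic Fock space over $L^2(\Lambda_L)$. Let $\hat c_{k,\sigma}$ annihilate the plane wave $L^{-3/2}e^{ik\cdot x}$ in the factor of spin $\sigma$. Operators of equal spin obey the canonical anticommutation relations (CAR), and operators of opposite spin commute. Define:
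\begin{equation}
c_{x,\sigma}=L^{-\frac32}\sum_ke^{ik\cdot x}\hat c_{k,\sigma}\;,\qquad
d_{k,\sigma}=\begin{cases}\hat c^*_{k,\sigma}&k\in\cB_\sigma\\ \hat c_{k,\sigma}&k\notin\cB_\sigma\;,\end{cases}\qquad
h_{x,\sigma}=L^{-\frac32}\sum_{k\in\cB_\sigma}e^{-ik\cdot x}d_{k,\sigma}\;.
\end{equation}
Thus $h^*_{x,\sigma}$ creates a hole: it is the part of $c_{x,\sigma}$ with momenta in the Fermi ball. The $d_{k,\sigma}$ satisfy the CAR as well. Therefore:
\begin{equation}\label{eq:norm}
\Big\|\sum_k\alpha_kd_{k,\sigma}\Big\|^2\le\sum_k|\alpha_k|^2\;,\qquad \{h_{x,\sigma},h^*_{x,\sigma}\}=\rho_\sigma\;,\qquad\|h_{x,\sigma}\|^2\le\rho_\sigma\;.
\end{equation}

Let $\psi\in\mathfrak{h}(N_\up,N_\dn)$ be a normalized trigonometric polynomial. Its excess kinetic energy, and a truncated version of it, are:
\[
K_\sigma=\sum_k|k|^2\|\hat c_{k,\sigma}\psi\|^2-\sum_{k\in\cB_\sigma}|k|^2\;,\qquad D_\sigma=\sum_k\varepsilon_\sigma(k)\|d_{k,\sigma}\psi\|^2\;,\qquad D=D_\up+D_\dn\;.
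\]
Since $\sum_k\|\hat c_{k,\sigma}\psi\|^2=|\cB_\sigma|$, we may replace $|k|^2$ by $|k|^2-\mu_\sigma$ in both sums defining $K_\sigma$. Using $\mu_\sigma\le\kappa^2$, we find:
\begin{equation}\label{eq:kin}
K_\sigma=\sum_k\big||k|^2-\mu_\sigma\big|\,\|d_{k,\sigma}\psi\|^2\ge D_\sigma+\sum_{|k|>2\kappa}(|k|^2-2\kappa^2)\|\hat c_{k,\sigma}\psi\|^2\;.
\end{equation}

\section{The correlation structure}\label{sec:cor}

\subsection{Heuristics}

By (\ref{eq:scat}), the Fourier transform of $\varphi_\infty$ is bounded by $4\pi a/|p|^2$. Momenta $|p|\lesssim\kappa$ therefore contribute only $O(a\kappa)$ to $\varphi_\infty$, and $O(a^2\kappa)$ to the two-body energy $8\pi a$. After multiplication by $\rho_\up\rho_\dn$, this is the size of the error we allow.

We are thus free to change the Green function $|p|^{-2}$ on the scale $\kappa$. For the lower bound we make it dominate the inverse of the dispersion in (\ref{eq:kin}), while keeping a positive and integrable kernel. For the upper bound we remove every momentum that connects two points of a Fermi ball.

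\subsection{Definition of the correlation structure}

\begin{definition}
Let $G$ be the function on $\Lambda_L$ with $\hat G(p)=(|p|^2+\kappa^2)^{-1}$. We set:
\begin{equation}
w=G+8\kappa^2\,G*G\;,\qquad\varphi(x)=\frac1{2L^3}\sum_{|p|>2\kappa}\hat G(p)\hat g(p)e^{ip\cdot x}\;.
\end{equation}
\end{definition}

\begin{lemma}\label{lem:scat}
\begin{itemize}
\item[(i)] The function $w$ is even, $w\ge0$, $\hat w\ge0$, and $\|w\|_1=9\kappa^{-2}$. Moreover:
\begin{equation}\label{eq:w}
\hat w(k)\ge\frac1{|k|^2-2\kappa^2}\quad\text{for }|k|>2\kappa\;,\qquad \frac12\int g\,(w*g)\le\int g\varphi_\infty+Ca^2\kappa\;.
\end{equation}
\item[(ii)] The function $\varphi$ is real and $C^1$, and $\hat\varphi(p)=0$ for $|p|\le2\kappa$. If $\rho\le1$, then:
\begin{equation}\label{eq:phi}
\int\big(2|\nabla\varphi|^2+V(1-\varphi)^2\big)\le8\pi a+C_V\kappa\;,\qquad\|\varphi\|_2^2\le\frac{C_V}{\kappa^2}\;,\qquad\|\varphi\|_4^4\le\frac{C_V}{\kappa}\;.
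\end{equation}
\end{itemize}
\end{lemma}

The proof compares $G$ with the Coulomb kernel, and is given in Appendix \ref{app:scat}.

\section{Lower bound on the ground state energy}\label{sec:lower}

Since $V$ is bounded, it suffices to estimate $\langle\psi,H_N\psi\rangle$ for a normalized trigonometric polynomial $\psi\in\mathfrak{h}(N_\up,N_\dn)$. Put
\[
\xi_{x,y}=h^*_{y,\dn}h^*_{x,\up}\psi\;,\qquad Q=\int dxdy\,g(x-y)\langle c_{y,\dn}c_{x,\up}\psi,\xi_{x,y}\rangle\;.
\]
By (\ref{eq:norm}), $\|\xi_{x,y}\|^2\le\rho_\up\rho_\dn$. We discard the interaction between equal spins, which is nonnegative. The interaction between opposite spins is $\int dxdy\,V(x-y)\|c_{y,\dn}c_{x,\up}\psi\|^2$. Expanding the square in
\[
\int dxdy\,V(x-y)\big\|c_{y,\dn}c_{x,\up}\psi-(1-\varphi_\infty(x-y))\xi_{x,y}\big\|^2\ge0\;,
\]
where $x-y$ is represented in $\{|z|\le R_0\}$, we get:
\begin{equation}\label{eq:square}
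\langle\psi,H_N\psi\rangle-E^0\ge\sum_\sigma(K_\sigma+\re Q)-L^3\rho_\up\rho_\dn\int g(1-\varphi_\infty)\;.
\end{equation}

We shall estimate $K_\up+\re Q$; the other spin is symmetric. Introduce the vectors
\[
A_x=\int dy\,g(x-y)c^*_{y,\dn}\xi_{x,y}\;,\qquad\hat A_k=L^{-\frac32}\int dx\,e^{-ik\cdot x}A_x\;.
\]
They are well defined because $g$ is bounded and $\xi_{x,y}$ is a trigonometric polynomial in $x,y$. By Parseval's identity,
\[
Q=\sum_k\langle\hat c_{k,\up}\psi,\hat A_k\rangle=Q^>+Q^<\;,
\]
where $Q^>$ collects the terms with $|k|>2\kappa$, and $Q^<$ the others.

\begin{proposition}[High momenta]\label{prp:high}
We have:
\begin{equation}
K_\up+\re Q^>\ge D_\up-\frac12L^3\rho_\up\rho_\dn\int g\varphi_\infty-Ca^2\kappa^7L^3\;.
\end{equation}
\end{proposition}

\begin{proof}
For vectors $u,v$ and $t>0$ one has $t\|u\|^2+\re\langle u,v\rangle\ge-\|v\|^2/(4t)$. We apply this to each $|k|>2\kappa$, with $t=|k|^2-2\kappa^2$. By (\ref{eq:kin}) and Lemma \ref{lem:scat}(i):
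\begin{equation}\label{eq:square2}
K_\up+\re Q^>-D_\up\ge-\frac14\sum_k\hat w(k)\|\hat A_k\|^2=-\frac14\int dxdx'\,w(x-x')\langle A_x,A_{x'}\rangle\;.
\end{equation}
The relation $c_{y,\dn}c^*_{y',\dn}=\delta(y-y')-c^*_{y',\dn}c_{y,\dn}$ gives:
\begin{align*}
\langle A_x,A_{x'}\rangle&=\int dy\,g(x-y)g(x'-y)\langle\xi_{x,y},\xi_{x',y}\rangle\\
&\quad-\int dydy'\,g(x-y)g(x'-y')\langle c_{y',\dn}\xi_{x,y},c_{y,\dn}\xi_{x',y'}\rangle\;.
\end{align*}
The first scalar product is at most $\rho_\up\rho_\dn$ in modulus. In the second, each $c$ commutes or anticommutes with the operators $h^*$, so its modulus is at most
\[
\rho_\up\rho_\dn\|c_{y',\dn}\psi\|\,\|c_{y,\dn}\psi\|\le\tfrac12\rho_\up\rho_\dn\big(\|c_{y',\dn}\psi\|^2+\|c_{y,\dn}\psi\|^2\big)\;.
\]
Since $w,g\ge0$ and $\int dy\,\|c_{y,\dn}\psi\|^2=N_\dn$, the integral in (\ref{eq:square2}) is at most
\[
L^3\rho_\up\rho_\dn\Big(\int g\,(w*g)+\rho_\dn\|w\|_1\|g\|_1^2\Big)\le L^3\rho_\up\rho_\dn\Big(2\int g\varphi_\infty+Ca^2\kappa\Big)\;,
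\]
again by Lemma \ref{lem:scat}(i). The claim follows, as $\rho_\up\rho_\dn\le\kappa^6$.
\end{proof}

\begin{proposition}[Low momenta]\label{prp:low}
We have:
\begin{equation}\label{eq:low}
\big|Q^<-8\pi a\rho_\up\rho_\dn L^3\big|\le Ca\kappa^{\frac72}L^{\frac32}D^{\frac12}+Ca\kappa^5L^2\;.
\end{equation}
\end{proposition}

\begin{proof}
The integration over $x,y$ in $Q$ conserves momentum, and the operators $h^*$ carry momenta of length at most $\kappa$. In $Q^<$ the momentum of $c_{x,\up}$ has length at most $r_\up:=2\kappa$, so that of $c_{y,\dn}$ has length at most $r_\dn:=4\kappa$. Thus $Q^<$ is obtained from $Q$ by replacing each $c_{z,\sigma}$ with $h^*_{z,\sigma}+b_{z,\sigma}$, where
\[
b_{z,\sigma}=L^{-\frac32}\sum_{k\notin\cB_\sigma,\ |k|\le r_\sigma}e^{ik\cdot z}d_{k,\sigma}\;.
\]
By (\ref{eq:norm}),
\[
(h_{z,\sigma}+b^*_{z,\sigma})h^*_{z,\sigma}=\rho_\sigma+\nu_{z,\sigma}\;,\qquad\nu_{z,\sigma}:=b^*_{z,\sigma}h^*_{z,\sigma}-h^*_{z,\sigma}h_{z,\sigma}\;.
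\]
The momenta in $b_{z,\sigma}$ and $h_{z,\sigma}$ are disjoint, so $\int dz\,b^*_{z,\sigma}h^*_{z,\sigma}=0$. Writing $n_\sigma=\sum_{k\in\cB_\sigma}\|d_{k,\sigma}\psi\|^2$ for the expected number of holes, we obtain:
\begin{equation}\label{eq:Qlow}
Q^<=8\pi a\big(L^3\rho_\up\rho_\dn-\rho_\dn n_\up-\rho_\up n_\dn\big)+\int dxdy\,g(x-y)\langle\psi,\nu_{x,\up}\nu_{y,\dn}\psi\rangle\;.
\end{equation}

\noindent\underline{The number of holes.} As in \cite[Section 3]{FGHP}, we separate the momenta close to the Fermi surface from the others. By (\ref{eq:shell}), $n_\sigma\le CL^3\kappa s+D/s$ for every $s\ge\kappa/L$. The choice $s=\kappa/L+(D/(\kappa L^3))^{1/2}$ gives:
\begin{equation}\label{eq:holes}
n_\sigma\le C(\kappa L^3D)^{\frac12}+C\kappa^2L^2\;.
\end{equation}
Hence $a\rho n_\sigma$ is bounded by the right-hand side of (\ref{eq:low}).

\medskip
\noindent\underline{The quartic terms.} The operator $\nu_{x,\up}\nu_{y,\dn}$ is a signed sum of four monomials. Let $\Pi$ be one of them. It is a product of four factors $\eta_z$ or $\eta_z^*$, where $z\in\{x,y\}$ and $\eta_z$ is one of $h_{z,\sigma}$, $b_{z,\sigma}$. Since opposite spins commute, we can write $\Pi$ with all starred factors on the left.

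Let $\eta^s_z$ be the part of $\eta_z$ with $\varepsilon_\sigma(k)\le s$. Let $\Pi^s$ be obtained from $\Pi$ by making this restriction in all four factors, so that $\Pi^{\kappa^2}=\Pi$. For $s\ge\kappa/L$, by (\ref{eq:norm}), (\ref{eq:shell}) and Parseval's identity:
\begin{equation}\label{eq:eta}
\|\eta^s_z\|+\|\eta^{s/2}_z\|\le C(\kappa s)^{\frac12}\;,\qquad\int dz\,\|(\eta^s_z-\eta^{s/2}_z)\psi\|^2\le\frac{2D}{s}\;.
\end{equation}
Changing one factor at a time, we write $\Pi^s-\Pi^{s/2}$ as a sum of four products. Each has one factor $\eta^s_z-\eta^{s/2}_z$ or its adjoint. Up to a sign, this factor can be moved to the far right if it is unstarred, and to the far left if it is starred. In both cases $\eta^s_z-\eta^{s/2}_z$ acts on $\psi$. We bound the other three factors in norm. By (\ref{eq:eta}) and the Cauchy--Schwarz inequality in $z$:
\[
\int dxdy\,g(x-y)\big|\langle\psi,(\Pi^s-\Pi^{s/2})\psi\rangle\big|\le Ca(\kappa s)^{\frac32}L^{\frac32}\Big(\frac Ds\Big)^{\frac12}=Ca\kappa^{\frac32}L^{\frac32}D^{\frac12}\,s\;.
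\]
Let $s_0$ be the number of the form $2^{-j}\kappa^2$ in $[\kappa/L,2\kappa/L)$. Summing over $s=\kappa^2,\kappa^2/2,\dots,2s_0$ gives at most $Ca\kappa^{7/2}L^{3/2}D^{1/2}$. The leftover term $\Pi^{s_0}$ has norm at most $C\kappa^4L^{-2}$, so it contributes at most $Ca\kappa^4L\le Ca\kappa^5L^2$ to (\ref{eq:Qlow}).
\end{proof}

\noindent{\bf Conclusion: proof of the lower bound.} Propositions \ref{prp:high} and \ref{prp:low}, and their versions with the spins exchanged, show that for each $\sigma$:
\[
K_\sigma+\re Q\ge L^3\rho_\up\rho_\dn\Big(8\pi a-\frac12\int g\varphi_\infty\Big)+D_\sigma-\frac D4-C\big(a^2\kappa^7L^3+a\kappa^5L^2\big)\;.
\]
Here we used $Ca\kappa^{7/2}L^{3/2}D^{1/2}\le D/4+C^2a^2\kappa^7L^3$. We insert this in (\ref{eq:square}). Since $\int g\varphi_\infty+\int g(1-\varphi_\infty)=8\pi a$, the result is:
\begin{equation}\label{eq:lowfin}
\langle\psi,H_N\psi\rangle\ge E^0+8\pi a\rho_\up\rho_\dn L^3+\frac D2-CL^3\big(a^2\rho^{\frac73}+aL^{-1}\rho^{\frac53}\big)\;.
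\end{equation}
The lower bound in (\ref{eq:rL}) now follows from $D\ge0$, (\ref{eq:E0}) and (\ref{eq:size}).\qed

\section{Upper bound on the ground state energy}\label{sec:upper}

Assume for now that $\rho\le1$ and that $N_\up$ is odd. We can then choose $\cB_\up=-\cB_\up$. The span of the corresponding plane waves has a real orthonormal basis $f_1,\dots,f_{N_\up}$ with
\[
-\Delta f_i=\lambda_if_i\;,\qquad\sum_i\lambda_i=\sum_{k\in\cB_\up}|k|^2\;,\qquad\sum_if_i(x)f_i(x')=\omega_\up(x-x')\;.
\]
Let $X=(x_1,\dots,x_{N_\up})$ and $Y=(y_1,\dots,y_{N_\dn})$ be the positions of the spin-up and spin-down particles. Let $\Theta(Y)$ be the normalized Slater determinant of the plane waves in $\cB_\dn$. Our trial state is:
\begin{equation}\label{eq:trial}
\Psi(X,Y)=\Phi_Y(X)\,\Theta(Y)\;,\qquad\Phi_Y=\frac{F_Yf_1\wedge\dots\wedge F_Yf_{N_\up}}{\|F_Yf_1\wedge\dots\wedge F_Yf_{N_\up}\|}\;,\qquad F_Y(x)=1-\sum_{j=1}^{N_\dn}\varphi(x-y_j)\;.
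\end{equation}

\begin{proposition}[Estimates at fixed $Y$]\label{prp:fixed}
The function $\Phi_Y(X)$ is well defined, real, and $C^1$ in $(X,Y)$. For every $Y$ the following holds.
\begin{itemize}
\item[a)] The density of $\Phi_Y$ is at most $\rho_\up F_Y(x)^2$. Its pair density is at most
\[
F_Y(x)^2F_Y(x')^2\big(\rho_\up^2-|\omega_\up(x-x')|^2\big)\;.
\]
\item[b)] $\|\nabla_X\Phi_Y\|^2\le\sum_i\lambda_i+\rho_\up\|\nabla F_Y\|_2^2$.
\item[c)] $\|\nabla_{y_j}\Phi_Y\|^2\le\rho_\up\|\nabla\varphi\|_2^2$ for each $j$.
\end{itemize}
\end{proposition}

\begin{proof}
We write $F=F_Y$. The product $f_if_l$ contains only momenta $|p|\le2\kappa$, so it is orthogonal to $F-1$. Hence the Gram matrix of the orbitals is
\[
M_{il}:=\int F^2f_if_l=\delta_{il}+\int(F-1)^2f_if_l\;,
\]
and therefore $M\ge1$. In particular, the denominator in (\ref{eq:trial}) never vanishes. Put $u_i=\sum_l(M^{-1/2})_{il}f_l$ and $v_i=Fu_i$. The $v_i$ are real, orthonormal and $C^1$ in $(x,Y)$, and $\Phi_Y$ is their Slater determinant.

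Let $\gamma(x,x')=\sum_iu_i(x)u_i(x')=\sum_{i,l}(M^{-1})_{il}f_i(x)f_l(x')$. Since $0\le M^{-1}\le1$, both $\gamma(x,x')$ and $\omega_\up(x-x')-\gamma(x,x')$ are positive semidefinite kernels. In particular:
\begin{equation}\label{eq:gamma}
\gamma(x,x)\le\rho_\up\;.
\end{equation}

\noindent\underline{Proof of $a)$.} The one-particle density matrix of $\Phi_Y$ is $F(x)\gamma(x,x')F(x')$. The first claim is thus (\ref{eq:gamma}). The pair density is $F(x)^2F(x')^2$ times the determinant of the $2\times2$ matrix of values of $\gamma$ at $x,x'$. The second claim follows because the determinant is monotone on positive semidefinite matrices.

\medskip
\noindent\underline{Proof of $b)$.} An integration by parts gives:
\[
\int\nabla(Ff_i)\cdot\nabla(Ff_l)=\frac{\lambda_i+\lambda_l}{2}M_{il}+\int|\nabla F|^2f_if_l\;.
\]
Multiplying by $(M^{-1})_{il}$ and summing over $i,l$, we get
\[
\|\nabla_X\Phi_Y\|^2=\sum_i\|\nabla v_i\|_2^2=\sum_i\lambda_i+\int dx\,|\nabla F(x)|^2\gamma(x,x)\;,
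\]
and we conclude by (\ref{eq:gamma}).

\medskip
\noindent\underline{Proof of $c)$.} Let $\partial$ be the derivative in one component of $y_j$. Let $P^\perp$ project onto the orthogonal complement of the span of the $v_i$. We have
\[
\partial\Phi_Y=\sum_iv_1\wedge\dots\wedge\partial v_i\wedge\dots\wedge v_{N_\up}\;.
\]
Here $\partial v_i$ may be replaced by $P^\perp\partial v_i$. Indeed, its components along $v_l$ with $l\ne i$ drop out by antisymmetry, and $\langle v_i,\partial v_i\rangle=0$ because $v_i$ is real and normalized. After this replacement the summands are mutually orthogonal. Also $P^\perp\partial v_i=P^\perp((\partial F)u_i)$, since $F\partial u_i$ lies in the span of the $v_l$. Hence:
\[
\|\partial\Phi_Y\|^2=\sum_i\|P^\perp((\partial F)u_i)\|_2^2\le\int dx\,|\partial F(x)|^2\gamma(x,x)\le\rho_\up\|\partial F\|_2^2\;.
\]
It remains to sum over the three components, using $\nabla_{y_j}F(x)=\nabla\varphi(x-y_j)$.
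\end{proof}

Since $\Phi_Y$ is normalized and symmetric in $Y$, the state $\Psi$ is a normalized element of $\mathfrak{h}(N_\up,N_\dn)$. In this state, $Y$ has the law $|\Theta(Y)|^2dY$ of the free gas. We denote the corresponding expectation by $\E$.

\begin{proposition}[Averages over $Y$]\label{prp:avg}
For every $x\in\Lambda_L$:
\begin{align}
\E\,|\nabla F_Y(x)|^2&=\rho_\dn\|\nabla\varphi\|_2^2\;,\label{eq:av1}\\
\E\sum_jV(x-y_j)F_Y(x)^2&\le\rho_\dn\int V(1-\varphi)^2+\rho^2\|V\|_1\|\varphi\|_2^2\;,\label{eq:av2}\\
\E\,(F_Y(x)-1)^4&\le\rho\|\varphi\|_4^4+3\rho^2\|\varphi\|_2^4\;.\label{eq:av3}
\end{align}
\end{proposition}

\begin{proof}
Write $\varphi_j=\varphi(x-y_j)$ and $V_j=V(x-y_j)$. As a function of a single variable $y_l$, the weight $|\Theta(Y)|^2$ contains only momenta $|p|\le2\kappa$. It is therefore orthogonal to $\varphi_l$ and to $\nabla\varphi_l$. So, when we expand the left-hand sides, a term has zero expectation as soon as some $y_l$ occurs only through one factor $\varphi_l$ or $\nabla\varphi_l$. The surviving terms are, respectively:
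\[
\sum_j|\nabla\varphi_j|^2\;,\qquad\sum_jV_j(1-\varphi_j)^2+\sum_{j\ne l}V_j\varphi_l^2\;,\qquad\sum_j\varphi_j^4+3\sum_{j\ne l}\varphi_j^2\varphi_l^2\;.
\]
The claims follow, since $\Theta$ has density $\rho_\dn$ and pair density at most $\rho^2$.
\end{proof}

\noindent{\bf Conclusion: proof of the upper bound.} As $\Phi_Y$ is real and normalized, $\langle\Phi_Y,\nabla_{y_j}\Phi_Y\rangle=0$. Hence the kinetic energy has no cross term. By Proposition \ref{prp:fixed} $b)$, $c)$ and (\ref{eq:av1}):
\begin{equation}\label{eq:up1}
\|\nabla\Psi\|^2=\|\nabla\Theta\|^2+\E\Big(\|\nabla_X\Phi_Y\|^2+\sum_j\|\nabla_{y_j}\Phi_Y\|^2\Big)\le E^0+2L^3\rho_\up\rho_\dn\|\nabla\varphi\|_2^2\;.
\end{equation}
By Proposition \ref{prp:fixed} $a)$, (\ref{eq:av2}) and (\ref{eq:phi}), the interaction between opposite spins is at most
\begin{equation}\label{eq:up2}
\rho_\up\int dx\,\E\sum_jV(x-y_j)F_Y(x)^2\le L^3\rho_\up\rho_\dn\int V(1-\varphi)^2+C_VL^3\rho^{\frac73}\;.
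\end{equation}
For equal spins we use Proposition \ref{prp:fixed} $a)$, (\ref{eq:pair}), and $2F_Y(x)^2F_Y(x')^2\le F_Y(x)^4+F_Y(x')^4$. By (\ref{eq:av3}) and (\ref{eq:phi}), $\E F_Y(x)^4\le C_V$. So the two equal-spin interactions add up to at most
\begin{equation}\label{eq:up3}
\rho^2\kappa^2R_0^2\|V\|_1\int dx\,\big(\E F_Y(x)^4+1\big)\le C_VL^3\rho^{\frac83}\;.
\end{equation}
Adding (\ref{eq:up1})--(\ref{eq:up3}) and using the first bound in (\ref{eq:phi}), we arrive at:
\begin{equation}\label{eq:upfin}
E_L(N_\up,N_\dn)\le E^0+8\pi a\rho_\up\rho_\dn L^3+C_VL^3\rho^{\frac73}\;.
\end{equation}
For $\rho>1$, (\ref{eq:upfin}) follows from (\ref{eq:trivial}). Together with (\ref{eq:E0}), this proves the upper bound in (\ref{eq:rL}) whenever $N_\up$ is odd.

If $N_\up$ is even, we use $E_L(N_\up,N_\dn)\le E_L(N_\up+1,N_\dn)$. This holds because all terms of $H_{N+1}$ that involve the extra particle are nonnegative. Adding the particle at most doubles $\rho$. It increases the two explicit terms in (\ref{eq:main}) by at most
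\[
C(\rho^{\frac23}+a\rho)L^{-3}\le CL^{-1}(\rho^{\frac43}+a\rho^{\frac53})\;,
\]
which is an admissible error by (\ref{eq:size}). The proof of Theorem \ref{thm:main} is complete.\qed

\appendix

\section{Properties of the scattering equation}\label{app:scat}

We first recall the standard construction of $\varphi_\infty$. Consider
\begin{equation}\label{eq:var}
\min\Big\{\int_{\mathbb{R}^3}\big(2|\nabla\phi|^2+V(1-\phi)^2\big)\ :\ \phi\in L^6(\mathbb{R}^3;\mathbb{R}),\ \nabla\phi\in L^2(\mathbb{R}^3)\Big\}\;.
\end{equation}
The functional is continuous, coercive and strictly convex in the norm $\|\nabla\phi\|_2$, so it has a unique minimizer $\varphi_\infty$. Truncation to $[0,1]$ does not increase it, hence $0\le\varphi_\infty\le1$. By uniqueness, $\varphi_\infty$ is even. The Euler--Lagrange equation is $-2\Delta\varphi_\infty=g$. It implies the integral formula in (\ref{eq:scat}), because a harmonic function in $L^6(\mathbb{R}^3)$ vanishes. Testing the equation with $\varphi_\infty$ shows that the minimum equals $\int g=8\pi a$.

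\begin{proof}[Proof of Lemma \ref{lem:scat}]
The function $G$ is the periodization of the Yukawa potential:
\[
G(z)=\sum_{n\in\mathbb{Z}^3}\frac{e^{-\kappa|z+nL|}}{4\pi|z+nL|}\ge0\;.
\]
Let $|z|\le L/2$. The term $n=0$ differs from $(4\pi|z|)^{-1}$ by at most $\kappa$. The other terms add up to at most $C/L\le C\kappa$, since $|z+nL|\ge|n|L/2$ and $\kappa L\ge10$. As $2R_0\le L/2$, comparison with (\ref{eq:scat}) gives:
\begin{equation}\label{eq:compare}
\big|\tfrac12(G*g)(x)-\varphi_\infty(x)\big|\le Ca\kappa\quad\text{for }|x|\le R_0\;,\qquad\frac12\int g\,(G*g)\le\int g\varphi_\infty+Ca^2\kappa\;.
\end{equation}

\noindent\underline{Proof of $(i)$.} Evenness and positivity are inherited from $G$ and $\hat G$, and $\|w\|_1=\hat w(0)=9\kappa^{-2}$. For $|k|>2\kappa$ we have $|k|^2-2\kappa^2\ge\frac25(|k|^2+\kappa^2)$. Hence:
\[
\frac1{|k|^2-2\kappa^2}=\hat G(k)+\frac{3\kappa^2\hat G(k)}{|k|^2-2\kappa^2}\le\hat G(k)+8\kappa^2\hat G(k)^2=\hat w(k)\;.
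\]
The second bound in (\ref{eq:w}) follows from (\ref{eq:compare}) and $\|G*G\|_\infty\le L^{-3}\sum_p\hat G(p)^2\le C/\kappa$.

\medskip
\noindent\underline{Proof of $(ii)$.} The function $\frac12G*g$ is real and $C^1$, because $\nabla G$ is integrable and $g$ is bounded. It differs from $\varphi$ by a real trigonometric polynomial, bounded by $L^{-3}\sum_{|p|\le2\kappa}4\pi a\kappa^{-2}\le Ca\kappa$. So $|\varphi-\varphi_\infty|\le Ca\kappa$ on the support of $V$, by (\ref{eq:compare}). For $\rho\le1$ this gives:
\[
\int V(1-\varphi)^2\le\int g(1-\varphi_\infty)+C_V\kappa\;.
\]
Next, by $|p|^2\hat G(p)\le1$ and (\ref{eq:compare}):
\[
2\|\nabla\varphi\|_2^2\le\frac1{2L^3}\sum_p\hat G(p)|\hat g(p)|^2=\frac12\int g\,(G*g)\le\int g\varphi_\infty+Ca^2\kappa\;.
\]
The sum of these two estimates is the first bound in (\ref{eq:phi}). In particular $\|\nabla\varphi\|_2\le C_V$, and the Fourier support of $\varphi$ gives $\|\varphi\|_2\le\|\nabla\varphi\|_2/(2\kappa)\le C_V/\kappa$. Finally, $\varphi$ has mean zero, so the Sobolev inequality $\|\varphi\|_6\le C\|\nabla\varphi\|_2$ holds; by scaling, its constant does not depend on $L$. Therefore $\|\varphi\|_4^4\le\|\varphi\|_2\|\varphi\|_6^3\le C_V/\kappa$.
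\end{proof}

\end{document}
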